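# A one-page proof of the incidence characterisation of geodesics, null geodesics and conformal circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover, Snell and Taghavi-Chabert characterised unparametrised geodesics, null geodesics and conformal circles by the existence of a parallel tractor $\Sigma\neq0$ along the curve with $X\wedge\Sigma=0$, where $X$ is the canonical tractor. We prove their three theorems together, in every signature, from an elementary lemma about curves in a vector space and a two-line calculation. The only geometric input is the formula for the tractor connection.

## 1. The theorem

Let $M$ be a projective or conformal manifold of dimension at least 2, with standard tractor bundle $\mathcal T$. Affine and pseudo-Riemannian manifolds are included through the structures they determine. A conformal surface is understood to carry a Möbius structure, so that its tractor connection is defined.

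Fix a connection in the projective class, or a metric $g$ in the conformal class with its Levi-Civita connection. Let $\mathsf P$ be the Schouten tensor. A *curve* is a smooth immersion $\gamma:I\to M$ of an open interval, with arbitrary parameter $t$. (For closed curves see §5.) A prime denotes the covariant derivative along $\gamma$. Put
$$u=\dot\gamma,\qquad a=u',\qquad\text{and, in the conformal case,}\quad q=g(u,u).$$

Trivialise the density bundles along $\gamma$ by a positive parallel density, in the conformal case the one given by $g$. Then the conformal tractor bundle along $\gamma$ is $\mathbb RX\oplus Z(TM)\oplus\mathbb RY$, where $X$ is the canonical tractor and $Z$ is the inclusion of the middle summand. The tractor connection is defined by
$$
X'=Zu,\qquad (Zv)'=Z(v')-\mathsf P(u,v)X-g(u,v)Y,\qquad Y'=Z(\mathsf Pu),\tag{1}
$$
where $g(\mathsf Pu,v)=\mathsf P(u,v)$. It preserves the tractor metric $h$, for which $h(X,Y)=1$, $h(Zv,Zw)=g(v,w)$, and all other pairings vanish. The projective tractor bundle and connection are obtained by deleting $Y$ and the last equation of (1). See [BEG] or [GST, §§3.2, 4.1].

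We call $\gamma$ *distinguished* if near each point it has a parameter in which the relevant equation below holds.

| Case | Geometry | Curves | Equation | $k$ |
|---|---|---|---|---|
| (p) | projective | geodesics | $a=0$ | 2 |
| (n) | conformal | null geodesics | $a=0$ and $q=0$ | 2 |
| (c) | conformal, $\gamma$ assumed nowhere null | conformal circles | $C=0$ | 3 |

Here $C=0$ is the conformal circle equation of [BE], with
$$
C=a'-\frac{3g(u,a)}{q}\,a-q\,\mathsf Pu+\Big(\frac{3g(a,a)}{2q}+2\mathsf P(u,u)\Big)u .
$$

**Theorem** ([GST, Theorems 1.1–1.3]). *In each of the three cases, $\gamma$ is distinguished if and only if there is a nonzero section $\Sigma$ of $\Lambda^k\mathcal T$ along $\gamma$ which is parallel and satisfies*
$$X\wedge\Sigma=0.$$
*Such a $\Sigma$ is unique up to a nonzero constant factor. Its two signs correspond to the two orientations of $\gamma$, so an oriented curve determines $\Sigma$ up to a positive constant.*

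*In case (n), $\Sigma$ is totally null. In case (c), the oriented curve determines $\Sigma$ uniquely once we require $|\Sigma|^2=-1$ for spacelike $\gamma$ and $|\Sigma|^2=1$ for timelike $\gamma$.*

The norm is $|\Sigma|^2=\frac16\Sigma^{ABC}\Sigma_{ABC}$, so that $|v_1\wedge v_2\wedge v_3|^2=\det h(v_i,v_j)$.

## 2. Earlier proofs and what is new

The proof in [GST, §§3.4, 4.2, 4.4] constructs $\Sigma$ case by case and differentiates it. For geodesics, one first solves for a weighted velocity. For circles, one starts from the theorem of Bailey and Eastwood [BE] that $u\wedge C=0$ is independent of the parameter and characterises unparametrised conformal circles. This equation is rewritten in weighted form. Then $\Sigma$ is built from the velocity and acceleration tractors of [BEG], shown to be independent of scale, and differentiated. The converse is a separate argument that uses the tractor metric. The same route is followed in [GS], and the extension to submanifolds in [CGS] relies on it for circles.

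The shortest earlier treatment of circles that I know is by Šilhan and Žádník [SZ, Proposition 3.3]. They show that a curve is a conformal circle exactly when the normalised lift $T=|q|^{-1/2}X$ and its first two derivatives span a parallel subbundle. They compute $T'$, $T''$ and the middle slot of $T'''$, and appeal to the same theorem of [BE]. Plansangkate and Zalabová [PZ, §2.2], working on the sphere, deduce that $T\wedge T'\wedge T''$ is parallel by applying Cramer's rule to a Gram matrix. There are also characterisations by parallel subbundles of the adjoint tractor bundle [EZ, E].

The theorem is not new. The proof below is simpler than these in three respects.

1. **The tractor $\Sigma$ is never differentiated.** It is a volume element of the linear span of the parallel translates of $X$. Existence, the converse and uniqueness all reduce to one dimension count, which is the same in the three cases.
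2. **Nothing is normalised.** The span does not depend on the scale of $X$, so we differentiate $X$ itself in an arbitrary parameter. The derivative $X''$ has three terms, where $T''$ has seven, and one more line produces $C$. No weighted velocity or acceleration is needed. The tractor metric enters only in the assertions that mention it.
3. **The Bailey–Eastwood theorem is not assumed.** The span does not depend on the parameter either, so parameter independence follows without calculation.

Viewing $X$ as a curve in a fixed vector space is Cartan's idea of development. The lemma below combines two classical facts, the Wronskian criterion and the divisibility of multivectors. In case (c), its condition (iii) is equivalent to the parallel-subbundle condition of [SZ]. A calculation modulo lower derivatives, made in the adjoint bundle, appears in a remark in [E, §2].

## 3. The proof

**Lemma.** *Let $x:I\to V$ be a smooth curve in a finite-dimensional real vector space, with $x,x',\dots,x^{(k-1)}$ linearly independent at every point. Let $E$ be the linear span of $x(I)$. The following are equivalent:*

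*(i) some nonzero $\Sigma\in\Lambda^kV$ satisfies $x(t)\wedge\Sigma=0$ for all $t$;*

*(ii) $\dim E=k$;*

*(iii) $x^{(k)}\in\operatorname{span}(x,\dots,x^{(k-1)})$ at every point.*

*When they hold, the $\Sigma$ in (i) are exactly the nonzero elements of the line $\Lambda^kE$.*

*Proof.* The space $E$ contains all derivatives of $x$. Hence $d=\dim E\ge k$, and (ii) implies (iii).

Extend a basis $e_1,\dots,e_d$ of $E$ to a basis of $V$. Then $E\wedge\Sigma=0$ if and only if every monomial occurring in $\Sigma$ contains all of $e_1,\dots,e_d$. Since these monomials have degree $k\le d$, this proves (i)⇔(ii) and the last assertion.

If (iii) holds, then $x^{(k)}=\sum_{j<k}c_jx^{(j)}$, with coefficients that are smooth by linear independence. Let $\ell\in V^*$ annihilate $x(t_0),\dots,x^{(k-1)}(t_0)$. Then $\ell(x)$ solves the same linear equation with zero initial data, so it vanishes on $I$. Thus these $k$ vectors span $E$. ∎

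*Proof of the Theorem.* Parallel transport identifies the fibres of $\mathcal T$ along $\gamma$ with one vector space $V$. The prime becomes the ordinary derivative, parallel sections become constants, and $X$ becomes a curve in $V$. We apply the Lemma to this curve.

**Step 1: the calculation.** Write $\equiv$ for equality modulo $X$ and $X'=Zu$. By (1) and $q'=2g(u,a)$,
$$X''=Za-qY-\mathsf P(u,u)X,\tag{2}$$
$$X'''\equiv Z(a'-q\,\mathsf Pu)-3g(u,a)\,Y.\tag{3}$$
In case (p) we use only (2), without its $Y$ term.

Let $k=2$. The vectors $X,X'$ are independent. By (2), $X''$ lies in their span if and only if $a$ is a multiple of $u$ and, in case (n), $q=0$.

Let $k=3$, so that $q\ne0$. Among $X,X',X''$, only $X''$ has a nonzero $Y$ component. Hence the three are independent, and a vector $Zv$ lies in their span if and only if $v$ is a multiple of $u$. Eliminating $Y$ between (2) and (3) gives
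$$X'''-\frac{3g(u,a)}{q}\,X''\equiv ZC.$$
So $X'''$ lies in their span if and only if $C$ is a multiple of $u$.

Put $D=a$ if $k=2$, and $D=C$ if $k=3$. By the Lemma, $\Sigma$ exists if and only if
$$\text{at every point $D$ is a multiple of $u$ and, in case (n), $q=0$.}\tag{$*$}$$

**Step 2: the parameter.** The existence of $\Sigma$ does not involve the parameter. So on any subinterval, $(*)$ holds in every parameter if it holds in one. If $\gamma$ is distinguished, then $(*)$ therefore holds near each point in the parameter $t$. Hence it holds on all of $I$, and $\Sigma$ exists.

Conversely, suppose that $\Sigma$ exists. After a substitution $t=\varphi(s)$, the velocity and its first two derivatives become
$$\dot\varphi\,u,\qquad \ddot\varphi\,u+\dot\varphi^2a,\qquad \varphi^{(3)}u+3\dot\varphi\ddot\varphi\,a+\dot\varphi^3a'.$$
So the new $D$ is $\varphi^{(k)}u$ plus terms of lower order in $\varphi$. By $(*)$ it is a multiple of $u$. Applying a covector field $\theta$ along $\gamma$ with $\theta(u)=1$, we see that the multiple has the form
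$$\varphi^{(k)}+F(\varphi,\dots,\varphi^{(k-1)}),$$
with $F$ smooth where $\dot\varphi>0$. Setting this equal to zero gives an ordinary differential equation. For any $t_0\in I$ it has a local solution with $\varphi(0)=t_0$ and $\dot\varphi(0)=1$. In that parameter $D=0$, so $\gamma$ is distinguished.

**Step 3: uniqueness, sign and norm.** By the Lemma, $\Sigma$ is any nonzero element of the fixed line $\Lambda^kE$. For each $t$ this line is spanned by
$$W=X\wedge X'\wedge\dots\wedge X^{(k-1)}.$$
By continuity, $W$ stays in one half of the line. A positive rescaling of $X$ multiplies $W$ by a positive function. A change of parameter multiplies it by $\dot\varphi$ if $k=2$, and by $\dot\varphi^3$ if $k=3$. Thus the two half-lines correspond to the two orientations of $\gamma$.

In case (n), $E=\operatorname{span}(X,Zu)$ is totally null because $q=0$. In case (c), equation (2) gives
$$|W|^2=\det\begin{pmatrix}0&0&-q\\0&q&*\\-q&*&*\end{pmatrix}=-q^3.$$
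So the half-line contains exactly one element with $|\Sigma|^2=-\operatorname{sign}q$, namely
$$\Sigma=|q|^{-3/2}\,X\wedge Zu\wedge(Za-qY).\tag{4}$$
This completes the proof. ∎

## 4. First integrals

For completeness we deduce the general theorem on first integrals. This deduction is essentially the one in [GST].

Let $\mathbb V$ be the standard fibre of $\mathcal T$. As in [GST], take the structure group to be $G=\mathrm{SL}(\mathbb V)$ in case (p), and $G=\mathrm{SO}(\mathbb V,h)$ in cases (n) and (c). Each irreducible representation $\mathbb V_i$ of $G$ gives a tractor bundle $\mathcal V_i$ and a first BGG equation. By definition, a *normal solution* of that equation is the projecting part of a parallel section $S_i$ of $\mathcal V_i$.

**Corollary** ([GST, Theorem 6.1]). *Let $S_1,\dots,S_r$ be the parallel tractors of normal solutions, and let $m_0,\dots,m_r\ge0$ be integers. Each copy of the trivial representation in*
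$$\odot^{m_0}(\Lambda^k\mathbb V)\otimes\odot^{m_1}\mathbb V_1\otimes\dots\otimes\odot^{m_r}\mathbb V_r$$
*gives a first integral of the distinguished curves.*

*Proof.* By complete reducibility there is a $G$-invariant linear projection $\Phi$ onto that copy of $\mathbb R$. By invariance, the number
$$\Phi\big(\Sigma^{m_0}\otimes S_1^{m_1}\otimes\dots\otimes S_r^{m_r}\big)$$
does not depend on the $G$-frame of $\mathcal T$ in which it is computed. In a frame that is parallel along $\gamma$, every factor has constant components. So the number is constant along $\gamma$. ∎

In cases (p) and (n), $\Sigma=X\wedge Zv$ with $v$ tangent to $\gamma$. This $v$ is the weighted velocity of [GST], and the integral is a polynomial in it. In case (c), formula (4) shows that the integral is a polynomial in the unit velocity and its acceleration.

## 5. Remarks

**Invariance of the circle equation.** Steps 1 and 2 prove the Bailey–Eastwood theorem stated in §2. They also show that $u\wedge C=0$ is conformally invariant, since the line spanned by $X$ and the tractor connection are.

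**Closed curves.** Apply the Theorem to a periodic parametrisation $\mathbb R\to M$. For a conformal circle, (4) shows that $\Sigma$ is periodic, so the Theorem holds on the closed curve itself.

In cases (p) and (n), $\Sigma$ must be understood as a section over the parameter interval, because a periodic one need not exist. For example, take Misner's cylinder $g=2\,dt\,dy+2y\,dt^2$ with $t\in\mathbb R/\mathbb Z$, times a flat factor if desired. The closed curve $y=0$ has $q=0$ and $a=-u$, so it is a null geodesic. By (2), its tractors are the constant multiples of $e^t\,X\wedge Zu$, for both the conformal and the projective structure of $g$. The convention of §1 is therefore needed for the statement to be true.
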